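\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\le{\leqslant} \def\ge{\geqslant}
\def\bN{\mathbb N} \def\bQ{\mathbb Q} \def\bR{\mathbb R} \def\bZ{\mathbb Z}
\def\balp{{\boldsymbol\alpha}} \def\bgam{{\boldsymbol\gamma}}
\def\be{\mathbf e} \def\bh{\mathbf h} \def\br{\mathbf r} \def\bzero{\mathbf 0}
\def\cB{\mathcal B} \def\cD{\mathcal D} \def\cJ{\mathcal J}
\def\cS{\mathcal S} \def\cT{\mathcal T}
\def\d{{\,\mathrm d}}

\begin{document}

\title[The inhomogeneous Gallagher theorem on fibres]
{A short proof of the inhomogeneous Gallagher theorem on fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chow and Technau proved a fully-inhomogeneous version of Gallagher's theorem in which all coordinates but one are fixed. We give a short, elementary proof, based on Chebyshev's inequality and one GCD sum. The final shift plays no part in the argument, and may vary with the denominator. The hypothesis on the fibre is relaxed to one that we show to be necessary.
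\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proof of a theorem of Chow and Technau \cite{CT2024} on multiplicative diophantine approximation. We first recall where the theorem comes from. The two proofs are compared in Section \ref{ideas}.

Littlewood's conjecture predicts that
\[
\liminf_{n\to\infty} n\|n\alpha_1\|\cdot\|n\alpha_2\|=0
\]
for every real pair $(\alpha_1,\alpha_2)$, where $\|t\|$ is the distance from $t$ to $\bZ$. Much more is true of a typical vector. Gallagher \cite{Gal1962} showed that if $\psi:\bN\to\bR_{>0}$ is non-increasing and
\begin{equation}\label{div}
\sum_{n\ge1}\psi(n)(\log n)^{k-1}=\infty,
\end{equation}
then almost every point of $\bR^k$ satisfies $\|n\alpha_1\|\cdots\|n\alpha_k\|<\psi(n)$ infinitely often.

\subsubsection*{Fibres and shifts}

Beresnevich, Haynes and Velani \cite{BHV2020} asked what survives when $\balp=(\alpha_1,\ldots,\alpha_{k-1})$ is fixed, and when shifts are introduced. The inequality is then
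\begin{equation}\label{ineq}
\|n\alpha_1-\gamma_1\|\cdots\|n\alpha_k-\gamma_k\|<\psi(n).
\end{equation}
The case $\gamma_k=0$ was treated by Chow \cite{Cho2018} in the plane, and by Chow and Technau \cite{CT2019} in all dimensions. The general case is the main theorem of \cite{CT2024}. Write $\omega^\times(\balp)$ for the supremum of those $w$ for which $\|n\alpha_1\|\cdots\|n\alpha_{k-1}\|<n^{-w}$ has infinitely many solutions $n\in\bN$.

\begin{thm}[{Chow--Technau \cite[Theorem 1.8]{CT2024}}]\label{CT}
Let $k\ge2$, $\balp\in\bR^{k-1}$ and $\gamma_1,\ldots,\gamma_k\in\bR$. Assume that
\begin{equation}\label{mult}
\omega^\times(\balp)<\frac{k-1}{k-2}.
\end{equation}
For $k=2$ this is read as $\omega^\times(\alpha_1)<\infty$, that is, $\alpha_1$ is neither rational nor Liouville. Let $\psi:\bN\to\bR_{>0}$ be a non-increasing function satisfying \eqref{div}. Then, for almost all $\alpha_k\in\bR$, the inequality \eqref{ineq} has infinitely many solutions $n\in\bN$.
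\end{thm}

\subsubsection*{Other approaches}

By a different method, Yu \cite{Yu} obtained a slightly weaker planar result, assuming that one of the two shifts is not Liouville. When all $k$ coordinates vary, monotonicity was recently removed from Gallagher's theorem by Hauke-Treuer and Ram\'irez \cite{HR2026}, and from its inhomogeneous version by Tan and Zhou \cite{TZ2026}. Those two theorems do not apply to a prescribed fibre.

A proof of the weak inhomogeneous Duffin--Schaeffer conjecture has been announced by OpenAI \cite{OAI2026}. Together with the totient-weighted estimates of \cite[Section 5]{CT2019}, it offers a second route to Theorem \ref{CT}. That route still needs the structure theory of Bohr sets, and it passes through a far deeper statement, whose homogeneous case was settled by Koukoulopoulos and Maynard \cite{KM2020}. We use none of these results.

\subsection{Main results}

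Call $\balp\in\bR^{k-1}$ \emph{diophantine} if there is $A\in\bN$ such that
\begin{equation}\label{dio}
\|\br\cdot\balp\|\ge\max(2,|\br|)^{-A}\qquad(\bzero\ne\br\in\bZ^{k-1}),
\end{equation}
where $|\br|$ is the supremum norm.

\begin{thm}[Gallagher's theorem on fibres, with a moving target]\label{main}
Let $k\ge2$, let $\balp\in\bR^{k-1}$ be diophantine, and let $\gamma_1,\ldots,\gamma_{k-1}$ and $\theta_1,\theta_2,\ldots$ be real numbers. Let $\psi:\bN\to\bR_{>0}$ be a non-increasing function satisfying \eqref{div}. Then, for almost all $\beta\in\bR$, the inequality
\begin{equation}\label{moving}
\|n\alpha_1-\gamma_1\|\cdots\|n\alpha_{k-1}-\gamma_{k-1}\|\cdot\|n\beta-\theta_n\|<\psi(n)
\end{equation}
has infinitely many solutions $n\in\bN$.
\end{thm}

Condition \eqref{mult} implies \eqref{dio}, by Lemma \ref{transfer} below. Hence Theorem \ref{CT} follows in full, on taking $\theta_n=\gamma_k$ for all $n$. The whole proof is contained in Sections \ref{prelim} and \ref{proofmain}. The only theorems that it quotes are Dirichlet's approximation theorem and Chebyshev's inequality.

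Two supplements take little extra work. The first recovers \cite[Theorems 1.13 and 1.14]{CT2024}, which have a separate proof there, and extends them to moving targets.

\begin{thm}\label{liouville}
Let $\alpha_1\in\bR\setminus\bQ$, and let $\gamma_1,\theta_1,\theta_2,\ldots\in\bR$. Then almost every $\beta\in\bR$ satisfies
\[
\liminf_{n\to\infty}n(\log n)^2\|n\alpha_1-\gamma_1\|\cdot\|n\beta-\theta_n\|=0.
\]
\end{thm}

Relaxing \eqref{mult} is listed as an open problem in \cite[Section 1.3]{CT2024}. The second supplement shows that Theorem \ref{main} relaxes it as far as is possible.

\begin{thm}\label{converse}
Let $k\ge2$ and $\gamma_k\in\bR$, and suppose that $\balp\in\bR^{k-1}$ is not diophantine. Then there are $\gamma_1,\ldots,\gamma_{k-1}\in\bR$ and a non-increasing $\psi:\bN\to\bR_{>0}$ satisfying \eqref{div} such that, for almost all $\alpha_k$, the inequality \eqref{ineq} has only finitely many solutions.
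\end{thm}

\subsection{Key ideas}\label{ideas}

\subsubsection*{Keeping every numerator}

Dividing by the fixed factors leads to an inequality $\|n\beta-\theta_n\|<\Psi(n)$, with $\Psi$ far from monotonic. Whatever the shifts, the events with indices $m\le n$ have covariance at most a constant times $\Psi(n)(m,n)/n$. The difficulty is that $\sum_{m\le n}(m,n)/n$ has order $\log n$ on average, which is too large when \eqref{div} diverges slowly.

Chow and Technau control the overlaps by discarding numerators, through their shift-reduced fractions. Their argument uses a sieve, generalised arithmetic progressions in and around Bohr sets, and lattice point counting. It treats diophantine, rational and Liouville $\gamma_k$ separately, and it is localised to intervals in order to pass from positive to full measure.

Our observation is that no numerators need be discarded. The logarithm disappears once $m\alpha_1$ is confined to an arc of $\bR/\bZ$ of length $1/H$, where $H$ is a small power of the scale $N$. To see why, write $n=dx$ and $m=dy$ with $(x,y)=1$, and think of $t=d\alpha_1$ as a random point of $\bR/\bZ$. Given $xt$, the point $yt$ is uniformly distributed over $x$ equally spaced positions. It therefore lands in the arc with probability at most $1/H+1/x$. The sum $\sum_{x\le N}1/x$, which caused the logarithm, is replaced by
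\[
\sum_{x\le N}\frac1x\Bigl(\frac1H+\frac1x\Bigr)\ll1.
\]
The variance of the number of solutions is then at most a constant times its mean, and full measure follows at once. We make this rigorous with Fej\'er kernels, so that only geometric series have to be summed.

\subsubsection*{Antecedents}

The variance argument of Lemma \ref{variance} is classical, see \cite[Chapter 3]{Har1998}; for moving targets, see Michaud and Ram\'irez \cite{MR2025}. That a second \emph{metric} coordinate tames the GCD sum goes back to Gallagher \cite{Gal1965}. Here the same saving is drawn from a fixed coordinate.

Chow and Technau already restrict $\|n\alpha_i-\gamma_i\|$ to lie between two small negative powers of $n$, and \cite{HR2026,TZ2026} truncate hyperbolic regions to gain in a GCD sum. Lemma \ref{transfer} is a case of Khintchine's transference principle \cite{Khi1926}, and was noted in \cite[Section 2]{CT2019}. Smoothing by Fej\'er kernels is standard, and \eqref{A2} is a Type I estimate in the manner of Vinogradov. What we believe to be new is the GCD estimate \eqref{second}, and the resulting proof.

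\subsection{Open problems}

We do not know for which $\balp$ the analogue of Theorem \ref{liouville} holds when $k\ge3$. Our argument needs a fixed coordinate, so it says nothing about the case $k=1$ of Theorem \ref{main}, which is the problem studied in \cite{MR2025}. It would also be interesting to simplify the proof of \cite[Theorem 1.26]{CT2024}, where the numerators are required to be shift-reduced.

\subsection{Organisation and notation}

\subsubsection*{Organisation}

Section \ref{prelim} proves three standard lemmata, and Section \ref{proofmain} proves Theorem \ref{main}. Theorems \ref{liouville} and \ref{converse} are proved in Sections \ref{sec:liouville} and \ref{sec:converse}, which are not needed for Theorem \ref{CT}.

\subsubsection*{Notation}

Throughout, $s=k-1$ and $\bgam=(\gamma_1,\ldots,\gamma_s)$. The vectors $\bh,\br$ lie in $\bZ^s$, and $\be_1=(1,0,\ldots,0)$. The variables $d,\ell,m,n,x,y$ are positive integers, and $(m,n)$ is a greatest common divisor. Implied constants may depend on $\balp$ and on the constant $C$ of Section \ref{proofmain}, but never on the scale $j$. We write $e(t)=e^{2\pi it}$, and often use the bound
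\begin{equation}\label{geom}
\Bigl|\sum_{n\in I}e(nt)\Bigr|\le\min(\#I,\|t\|^{-1})
\end{equation}
for a finite set $I$ of consecutive integers.

\section{Preliminaries}\label{prelim}

\subsection{Transference}

\begin{lemma}\label{transfer}
If $\balp$ satisfies \eqref{mult}, then it is diophantine.
\end{lemma}

\begin{proof}
Choose $w>\omega^\times(\balp)$ with $w(s-1)<s$. No $\alpha_i$ is rational, as $\omega^\times(\balp)$ is finite, so $\prod_{i\le s}\|n\alpha_i\|\gg n^{-w}$ for all $n$. Let $\br\ne\bzero$ and $R=\max(2,|\br|)$. By symmetry, we may assume that $r_s>0$.

Suppose that $\|\br\cdot\balp\|\le T^{-s}$, where $T\in\bN$. Dirichlet's theorem gives a positive integer $q\le T^{s-1}$ with $\|q\alpha_i\|\le1/T$ for all $i<s$; if $s=1$, take $q=1$. Put $n=qr_s$. Since
\[
n\alpha_s=q\,\br\cdot\balp-\sum_{i<s}r_iq\alpha_i,
\]
we have $\|n\alpha_i\|\le sR/T$ for every $i\le s$. Therefore $(RT^{s-1})^{-w}\ll(R/T)^s$, that is, $T^{s-w(s-1)}\ll R^{s+w}$. This fails for $T=R^B$, if $B\in\bN$ is a large enough constant. Thus \eqref{dio} holds with $A=sB$.
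\end{proof}

\subsection{Fej\'er kernels}

For $\ell\in\bN$, put
\[
K_\ell(t)=\Bigl|\frac1\ell\sum_{a=1}^{\ell}e(at)\Bigr|^2=\sum_{|h|<\ell}\frac{\ell-|h|}{\ell^2}e(ht).
\]
Then $0\le K_\ell\le1$. The Fourier coefficients of $K_\ell$ lie in $[0,1/\ell]$ and sum to $1$.

\begin{lemma}\label{fejer}
For $\ell,m,L\in\bN$ and $t\in\bR$, we have:
\begin{enumerate}[(i)]
\item $K_{2\ell}(t)\le K_\ell(t)$;
\item $\int_0^1K_mK_\ell\ge1/(2\ell)$ if $\ell\ge2m$;
\item $\|t\|\sum_{\ell\le L}K_\ell(t)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $K_{2\ell}(t)=K_\ell(t)\cos^2(\pi\ell t)$. For (ii), use orthogonality: the coefficients of $K_\ell$ with $|h|<m$ are at least $1/(2\ell)$, and those of $K_m$ sum to $1$. For (iii), we may suppose that $t\notin\bZ$. Then $K_\ell(t)\le\min(1,(2\ell\|t\|)^{-2})$, so the sum is at most
\[
\int_0^\infty\min(1,(2z\|t\|)^{-2})\d z=\|t\|^{-1}.\qedhere
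\]
\end{proof}

\subsection{Measure theory}

\begin{lemma}\label{variance}
For $n\in\bN$, let $c_n\in[0,1]$, $\Psi(n)\in[0,\infty)$ and $\theta_n\in\bR$. Put
\[
S(M)=\sum_{n\le M}c_n\Psi(n),\qquad T(M)=\sum_{n\le M}\Psi(n)\sum_{m\le n}c_m\frac{(m,n)}n.
\]
Suppose that $S(M)\to\infty$, and that $T(M)\ll S(M)$ along an unbounded sequence of $M$. Then, for almost all $\beta$, we have $\|n\beta-\theta_n\|<\Psi(n)$ infinitely often.
\end{lemma}

\begin{proof}
The function
\[
g_n(\beta)=\#\{a\in\bZ:|n\beta-\theta_n-a|<\Psi(n)\}
\]
has period $1$ and mean $2\Psi(n)$. Substituting $z=n\beta-\theta_n-a$ gives
\[
\int_0^1g_mg_n=\frac1n\int_{-\Psi(n)}^{\Psi(n)}\sum_{a=1}^ng_m\Bigl(\frac{z+\theta_n+a}n\Bigr)\d z.
\]
The integrand counts integers $a,b$, with $1\le a\le n$, for which $ma-nb$ lies in a certain interval of length $2n\Psi(m)$. The values of $ma-nb$ are the multiples of $d=(m,n)$, each taken $d$ times. The integrand is therefore at most $2n\Psi(m)+d$, and so
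\[
\int_0^1g_mg_n\le4\Psi(m)\Psi(n)+2\Psi(n)\frac{(m,n)}n.
\]

Applying this for $m\le n$, we see that $Z_M=\sum_{n\le M}c_ng_n$ has mean $2S(M)$ and variance at most $4T(M)$ on $[0,1]$. By Chebyshev's inequality, the set where $Z_M\le S(M)$ has measure at most $4T(M)/S(M)^2$. This tends to $0$ along our sequence. Hence, for each $B\in\bN$, the set where $\sum_nc_ng_n\le B$ is null. The series thus diverges almost everywhere, and wherever it diverges it has infinitely many non-zero terms.
\end{proof}

\section{Gallagher's theorem on diophantine fibres}\label{proofmain}

\subsection{Notation and reduction steps}

Let $C\ge2$ be an integer constant. To each $j\in\bN$ we attach
\[
H=2^j,\qquad L=H^3,\qquad N=C^j,\qquad\cD_j=(N/C,N]\cap\bZ.
\]
Note that $\log N\ll j\le H$. The arithmetic of $\balp$ enters only through two estimates. Call a set $\cJ\subseteq\bN$ \emph{admissible} if for each $j\in\cJ$ there is $X\in[1,N]$ such that
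\begin{align}
\frac1{\|\br\cdot\balp\|}&\le\frac N{XL^s}&&(0<|\br|\le2XL),\label{A1}\\
\sum_{d\le N/X}\min\Bigl(\frac Nd,\frac1{\|d\,\br\cdot\balp\|}\Bigr)&\ll\frac{jN}{L^s}&&(0<|\br|\le L),\label{A2}
\end{align}
uniformly in $j$ and $\br$.

\begin{lemma}\label{admissible}
If \eqref{dio} holds and $C=8^{8kA^2}$, then $\bN$ is admissible.
\end{lemma}

\begin{proof}
Take $X=L^{2kA}$, so that $N=X^{4A}$. As $2XL\le X^2$, the left hand side of \eqref{A1} is at most $X^{2A}\le N/X^2\le N/(XL^s)$.

For \eqref{A2}, call an integer $d$ \emph{exceptional} if $\|d\,\br\cdot\balp\|<L^{-kA}/2$. Distinct exceptional integers differ by more than $L^s$, by \eqref{dio}, since $L^s|\br|\le L^k$. As $0$ is exceptional, the $i$-th positive exceptional integer exceeds $iL^s$. The exceptional $d$ therefore contribute at most
\[
\sum_{i\le N}\frac N{iL^s}\ll\frac{jN}{L^s}.
\]
The others contribute at most $2L^{kA}N/X\le N/L^s$.
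\end{proof}

\begin{prop}\label{key}
Let $\balp,\bgam\in\bR^s$ and $\theta_1,\theta_2,\ldots\in\bR$. Suppose that $\cJ$ is admissible, that $\psi:\bN\to\bR_{>0}$ is non-increasing, and that
\begin{equation}\label{condensed}
\sum_{j\in\cJ}j^sC^j\psi(C^j)=\infty.
\end{equation}
Then \eqref{moving} has infinitely many solutions for almost all $\beta$.
\end{prop}

By monotonicity, the terms of \eqref{div} with $n\in\cD_{j+1}$ sum to $O(j^sC^j\psi(C^j))$. Thus \eqref{div} gives \eqref{condensed} with $\cJ=\bN$, and Theorem \ref{main} follows from Lemma \ref{admissible} and Proposition \ref{key}.

The rest of this section proves the proposition. Discarding finitely many elements, we may assume that every $j\in\cJ$ is large. For $j\in\cJ$, define
\[
W_j(n)=\prod_{i\le s}\sum_{\ell\le L}K_\ell(n\alpha_i-\gamma_i)\qquad(n\in\bN),
\]
and put
\[
\Psi(n)=\psi(C^j)W_j(n),\qquad c_n=K_{4^j}(n\alpha_1-\gamma_1)\qquad(n\in\cD_j).
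\]
For all other $n$, put $\Psi(n)=c_n=0$. Lemma \ref{fejer}(iii) gives
\[
\Psi(n)\prod_{i\le s}\|n\alpha_i-\gamma_i\|\le\psi(n).
\]
Hence $\|n\beta-\theta_n\|<\Psi(n)$ implies \eqref{moving}; if the product vanishes, then \eqref{moving} is trivial. We shall show, for $j\in\cJ$, that
\begin{equation}\label{first}
\sum_{n\in\cD_j}c_nW_j(n)\gg j^sN
\end{equation}
and
\begin{equation}\label{second}
\sum_{n\in\cD_j}W_j(n)\sum_{m\le n}c_m\frac{(m,n)}n\ll j^sN.
\end{equation}
Multiplying by $\psi(C^j)$ and summing then gives
\[
T(C^J)\ll\sum_{j\in\cJ,\ j\le J}j^sC^j\psi(C^j)\ll S(C^J)\qquad(J\in\bN),
\]
so the proposition follows from \eqref{condensed} and Lemma \ref{variance}.

Fix $j\in\cJ$. Write $W=W_j$ and $V(m)=K_H(m\alpha_1-\gamma_1)$. These non-negative functions have expansions
\[
W(n)=\sum_{|\bh|<L}w_\bh\,e(n\,\bh\cdot\balp),\qquad V(m)=\sum_{|u|<H}v_u\,e(mu\alpha_1),
\]
in which the shifts affect only the phases of the coefficients. With $\lambda=\sum_{\ell\le L}1/\ell\asymp j$, we have
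\begin{equation}\label{coeffs}
|w_\bh|\le\lambda^s,\qquad\sum_\bh|w_\bh|=L^s,\qquad|v_u|\le\frac1H,\qquad\sum_u|v_u|=1.
\end{equation}

\subsection{Divergence of the series}

For $n\in\cD_j$ we have $c_nW(n)=P(n\balp-\bgam)$, where
\[
P(t_1,\ldots,t_s)=K_{H^2}(t_1)\prod_{i\le s}\sum_{\ell\le L}K_\ell(t_i).
\]
The Fourier coefficients of $P$ are non-negative, are supported on $|\br|\le2L$, and sum to $L^s$. By Lemma \ref{fejer}(ii), the constant coefficient is at least
\[
\lambda^{s-1}\sum_{2H^2\le\ell\le H^3}\frac1{2\ell}\gg j^s.
\]
When we sum over $n\in\cD_j$, the non-zero frequencies contribute at most $N$ in absolute value, by \eqref{geom} and \eqref{A1}. As $\#\cD_j\ge N/2$ and $j$ is large, this proves \eqref{first}. The same calculation without the factor $K_{H^2}$ gives
\begin{equation}\label{mean}
\sum_{n\in\cD_j}W(n)\le\lambda^sN+N\ll j^sN.
\end{equation}

\subsection{The overlap sum, and small GCDs}

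We turn to \eqref{second}. For $n\in\cD_j$, we have
\[
\sum_{m\le\sqrt N}(m,n)\le N\le Cn.
\]
By \eqref{mean}, the terms with $m\le\sqrt N$ therefore contribute $O(j^sN)$. If $m>\sqrt N$, then $m\in\cD_i$ with $2i>j$, so $c_m\le V(m)$ by Lemma \ref{fejer}(i). It remains to prove that
\[
G:=\sum_{n\in\cD_j}\sum_{m\le n}W(n)V(m)\frac{(m,n)}n\ll j^sN.
\]
Write $d=(m,n)$, $n=dx$ and $m=dy$. Let $G_1$ and $G_2$ be the parts of $G$ with $x>X$ and $x\le X$, respectively.

In $G_1$ we have $d\le N/X$ and $d/n\le Cd/N$. By positivity,
\begin{align*}
G_1&\le C\sum_{d\le N/X}\frac dN\sum_{x\le N/d}W(dx)\sum_{y\le N/d}V(dy)\\
&=C\sum_{\bh,u}w_\bh v_u\sum_{d\le N/X}\frac dN\sum_{x\le N/d}e(xd\,\bh\cdot\balp)\sum_{y\le N/d}e(ydu\alpha_1).
\end{align*}
The term with $\bh=\bzero$ and $u=0$ is
\[
\ll\frac{\lambda^s}H\sum_{d\le N}\frac Nd\ll j^sN.
\]
In any other term, one of $\bh$ and $u\be_1$ is a non-zero vector $\br$ with $|\br|\le L$. Bound the corresponding geometric series by \eqref{geom}, and the other one by $N/d$. The sum over $d$ is then $O(jN/L^s)$, by \eqref{A2}. Since $\sum_{\bh,u}|w_\bh v_u|=L^s$, these terms total $O(jN)$. Thus $G_1\ll j^sN$.

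\subsection{Large GCDs}

Now we sum over $d$ first. By positivity,
\begin{align*}
G_2&\le\sum_{x\le X}\frac1x\sum_{\substack{y\le x\\(x,y)=1}}\sum_{d\le N/x}W(dx)V(dy)\\
&=\sum_{x\le X}\frac1x\sum_{\substack{y\le x\\(x,y)=1}}\sum_{\bh,u}w_\bh v_u\sum_{d\le N/x}e(d\,\br\cdot\balp),
\end{align*}
where $\br=x\bh+yu\be_1$. Note that $|\br|\le2XL$. By \eqref{geom}, \eqref{A1} and \eqref{coeffs}, the terms with $\br\ne\bzero$ contribute at most $XL^s\cdot N/(XL^s)=N$ in absolute value.

If $\br=\bzero$, then $x\mid u$ by coprimality, and $\bh$ is determined by $x,y,u$. Given $x$ and $y$, this leaves at most $1+2H/x$ pairs $\bh,u$, each with $|w_\bh v_u|\le\lambda^s/H$. There are at most $x$ values of $y$, so these terms contribute at most
\[
\lambda^s\sum_{x\le X}\frac Nx\Bigl(\frac1H+\frac2x\Bigr)\ll j^sN\Bigl(\frac{\log N}H+1\Bigr)\ll j^sN.
\]
Thus $G_2\ll j^sN$, and we have \eqref{second}. This proves Proposition \ref{key}, and with it Theorems \ref{main} and \ref{CT}.\qed

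\section{Liouville fibres}\label{sec:liouville}

To prove Theorem \ref{liouville}, we check that every irrational number has enough admissible scales. We quote a classical estimate.

\begin{lemma}[{\cite[Lemma 2.2]{Vau1997}}]\label{vino}
Let $U,Y\ge1$, and suppose that $|\alpha-a/q|\le q^{-2}$, where $a\in\bZ$ and $q\in\bN$ are coprime. Then
\[
\sum_{n\le U}\min\Bigl(\frac{UY}n,\frac1{\|n\alpha\|}\Bigr)\ll\Bigl(\frac{UY}q+U+q\Bigr)\log(2Uq),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{liouville}]
Here $s=1$. Take $C=8^{12}$, so that $N=L^{12}$, and take $X=L^2$. Let $\cJ$ be the set of $j$ for which some reduced fraction $a/q$ satisfies
\[
|\alpha_1-a/q|\le q^{-2},\qquad L^4\le q\le L^8.
\]

Let $j\in\cJ$. If $0<|r|\le2XL$, then $|r|\le q/2$, so $\|r\alpha_1\|\ge1/(2q)\ge L^{-9}$. This is \eqref{A1}. For \eqref{A2}, put $n=d|r|$, so that $n\le L^{11}$ and $N/d\le L^{13}/n$. Lemma \ref{vino}, with $U=L^{11}$ and $Y=L^2$, bounds the sum by $O(jL^{11})=O(jN/L)$. Thus $\cJ$ is admissible.

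Since $\alpha_1$ is irrational, Dirichlet's theorem supplies reduced fractions with $|\alpha_1-a/q|\le q^{-2}$ and $q$ arbitrarily large. Hence $\cJ$ contains $[z,2z]\cap\bZ$ for arbitrarily large $z$, and so $\sum_{j\in\cJ}1/j=\infty$. Proposition \ref{key} therefore applies to $\psi(n)=\varepsilon n^{-1}(\log2n)^{-2}$, for any $\varepsilon>0$. Taking $\varepsilon=1,1/2,1/3,\ldots$ gives the theorem.
\end{proof}

\section{Obstructions on non-diophantine fibres}\label{sec:converse}

A very small value of $\|\br\cdot\balp\|$ keeps $n\balp$ away from many shifts for a long time, and this costs most of a logarithm.

\begin{proof}[Proof of Theorem \ref{converse}]
For each integer $t\ge2$, choose $\br_t\ne\bzero$ with $\|\br_t\cdot\balp\|<R_t^{-t^2-3}$, where $R_t=\max(2,|\br_t|)$. Put
\[
N_t=R_t^{t^2},\qquad\delta_t=N_t^{-1}(\log N_t)^{-s},
\]
so that $N_t\|\br_t\cdot\balp\|<1/8$. Let $\cS_t$ be the set of points of $(\bR/\bZ)^k$ satisfying
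\[
\|\xi_1\|\cdots\|\xi_k\|<\delta_t,\qquad\max_{i\le s}\|\xi_i\|\ge\frac1{8sR_t}.
\]
Given $\xi_1,\ldots,\xi_s$, the permitted $\xi_k$ have measure at most $2\delta_t/\prod_{i\le s}\max(\delta_t,\|\xi_i\|)$. Integrating, we find that $\cS_t$ has measure
\[
\ll\delta_t(\log N_t)^{s-1}\log R_t=\frac1{t^2N_t}.
\]

Choose $(\bgam,\alpha_k)\in[0,1]^k$ uniformly at random. For each $n$, the point $(n\alpha_i-\gamma_i)_{i\le k}$ is uniformly distributed on $(\bR/\bZ)^k$. The event $\cB_t$ that it lies in $\cS_t$ for some $n\le N_t$ thus has probability $O(t^{-2})$. By the Borel--Cantelli lemma and Fubini's theorem, almost every $\bgam$ has the property that, for almost all $\alpha_k$, only finitely many $\cB_t$ occur.

For each $t$, the inequality $\|\br_t\cdot\bgam\|\ge1/4$ has probability $1/2$. It therefore holds for infinitely many $t$ with probability at least $1/2$. Fix $\bgam$ with both properties. Among these $t$, choose an infinite set $\cT$ along which $N_t$ at least doubles at each step. Define $\psi(n)=\delta_t$, where $t$ is the least element of $\cT$ with $n\le N_t$. Then $\psi$ is non-increasing, and each range $N_t/2<n\le N_t$ with $t\in\cT$ contributes $\gg1$ to the series in \eqref{div}.

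Finally, if $t\in\cT$ and $n\le N_t$, then
\[
sR_t\max_{i\le s}\|n\alpha_i-\gamma_i\|\ge\|\br_t\cdot(n\balp-\bgam)\|\ge\frac14-\frac18=\frac18.
\]
Infinitely many solutions to \eqref{ineq} would therefore force infinitely many $\cB_t$ to occur. This happens only for a null set of $\alpha_k$.
\end{proof}

\end{document}
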